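\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RC}{\mathrm{RC}}

\title{Truthfulness, Fair Shares, and Proportional Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a truthful mechanism without money come close to the proportionally fair (PF) allocation, and still leave each of $n$ agents at least as well off as an equal split would? The second requirement is called \emph{proportionality}. The truthful mechanisms known to approximate PF violate it, and those known to satisfy it guarantee an agent only an $O(1/n)$ fraction of her PF value. We answer the question both without and with complementarities.

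\begin{itemize}
\item
For additive valuations, proportionality is asymptotically free. Every truthful mechanism can be turned into one that is truthful, proportional, and allocates all the resources, at the cost of a factor of $1-1/n$. This yields a deterministic polynomial time mechanism with these three properties that gives \emph{every} agent at least $\max\{1/3,\,(1-1/n)/e\}$ of her PF value. The best published factor without proportionality tends to the same limit, $1/e$.
\item
For general concave homogeneous valuations, we determine the cost of proportionality up to a constant. We give a deterministic, truthful and proportional mechanism under which, for every $h$, fewer than $h$ agents receive less than an $h/(4en)$ fraction of their PF value. In particular, it attains a constant fraction of the optimal Nash welfare. Conversely, for every $h$, any truthful and proportional mechanism sometimes leaves $h$ agents with an $O(h/n)$ fraction.
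\end{itemize}
\end{abstract}

\section{Introduction}

Why should anyone join a mechanism that may give her less than an equal share of the resources? Heirs to an estate, or teams that jointly own a computing cluster, can always insist on splitting everything evenly. A mechanism that they are to adopt voluntarily has to offer each of them at least that much. This requirement is called \emph{proportionality} in fair division, \emph{sharing incentive} in computer systems, and \emph{individual rationality} from equal endowments in economics. Hurwicz~\cite{Hurwicz} showed that it cannot in general be combined with truthfulness and Pareto efficiency. It is natural to ask how much efficiency has to be given up.

Cole, Gkatzelis and Goel~\cite{CGG12} proposed a demanding yardstick for such questions. Their benchmark is the \emph{proportionally fair} (PF) allocation, which maximizes the product of the agents' values and coincides with the competitive equilibrium from equal incomes. They ask that every agent receive a good fraction of her PF value. Their Strong Demand Matching (SDM) mechanism achieves this when all items are in high demand. Their Partial Allocation (PA) mechanism~\cite{CGG13} guarantees a $1/e$ fraction on all instances.

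The PF allocation is proportional, but these mechanisms are not. They obtain truthfulness by throwing resources away, and they do so even when there is nothing to decide. If many agents have the same valuation, PA discards about $63\%$ of everything, and all of them would prefer the equal split. Nor can this be repaired by mixing PA with the equal split, since any mixture that gives PA positive weight fails on the same instance.

On the other side, we know of no truthful and proportional mechanism for additive valuations whose guarantee is better than $O(1/n)$, which is the order achieved by ignoring the bids. So the known results leave a gap of a factor of order $n$. We close this gap.

\paragraph{Our results.}
Section~\ref{sec:additive} treats additive valuations, the setting of~\cite{CGG12}. Take any truthful mechanism that treats the agents symmetrically. Leave one agent out, run the mechanism on the others, give her whatever it discards, and average over the choice of this agent. The result is clearly truthful. We show that it is also \emph{exactly proportional}, whichever mechanism we start from, and that it loses at most a factor of $1-1/n$ (Theorem~\ref{thm:reduction}). This has several consequences.
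\begin{itemize}
\item Starting from PA, we obtain a truthful and proportional mechanism that discards nothing and gives every agent at least $\max\{1/3,(1-1/n)/e\}$ of her PF value (Theorem~\ref{thm:main}).
\item As $n$ grows, the best factor attainable by truthful mechanisms has the same limit with and without proportionality (Corollary~\ref{cor:limit}).
\item Starting from SDM, the factor tends to $1$ as the equilibrium prices grow (Corollary~\ref{cor:sdm}).
\item With lotteries, a constant factor holds for all subadditive valuations (Theorem~\ref{thm:subadditive}).
\end{itemize}

Section~\ref{sec:homogeneous} turns to concave homogeneous valuations, for which PA was designed and which allow complementarities. Here a different mechanism is needed. Ours is truthful and proportional, and it gives the agent with the $h$-th largest PF value at least an $h/(4en)$ fraction of that value (Theorem~\ref{thm:two}). It therefore attains at least $1/(4e^2)$ of the optimal Nash welfare. Theorem~\ref{thm:lower} shows that the order $h/n$ is optimal for every $h$. Thus, with complementarities, proportionality costs a constant factor in Nash welfare, but a factor of $\Theta(n)$ in the guarantee to the worst treated agent.

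Two questions remain. Our mechanism for additive valuations bounds envy by a factor of $2$, and we do not know whether envy can be eliminated while keeping its other properties. Also, the mechanism of Section~\ref{sec:homogeneous} searches over all subsets of agents, and we make no claim about its running time.

\paragraph{Related Work.}
The conflict between truthfulness and exact efficiency persists for two agents with additive valuations~\cite{Schummer}. Barber\`a and Jackson~\cite{BJ} showed that, for strictly convex preferences and under further axioms, truthful and individually rational rules stay inefficient even in large economies. Kovalenkov~\cite{Kovalenkov} gave truthful mechanisms that approach the competitive outcome in generic large economies. Our guarantees hold for every instance, with any numbers of agents and items. For truthful mechanisms that need not be proportional, the best published factor is that of PA, and no factor above $(n+1)/(2n)$ is possible~\cite{CGG13}.

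Truthfulness, proportionality and efficiency are compatible on some special domains, such as piecewise uniform~\cite{CLPP} and Leontief~\cite{DRF} valuations. For general additive valuations, the truthful and proportional mechanisms that we know of are mostly of two kinds. Those based on scoring rules or pairwise exchanges~\cite{FWVP,SP,MTW} give an agent at most a $2/n$ share of any item. Those based on picking sequences with fixed quotas~\cite{BFM} give her $m/n$ of the $m$ items on average. If one agent equally values all the items but one, and the others want only the remaining item, both kinds give her an $O(1/n)$ fraction of her PF value. These mechanisms were designed for other goals, such as envy-freeness or maximin share guarantees.

Excluding one agent and handing her the surplus is an old device for balancing the budget in mechanisms with money~\cite{GL,Faltings}. The Themis scheduler~\cite{Themis} likewise passes the resources discarded by PA to jobs that did not bid. When the starting mechanism just lets each agent choose from a fixed menu, our construction becomes a competitive scoring rule~\cite{FWVP}, whose proportionality is known; the rule of Ma, Tao and Wang~\cite{MTW} is an example. The new point in Section~\ref{sec:additive} is that proportionality survives when the menus depend on the other bids in an arbitrary symmetric way. This dependence is what makes a constant factor possible.

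The first offer of our second mechanism follows PA in charging VCG payments on a logarithmic scale. Our impossibility result embeds a public goods problem in an economy of private goods. Its free riding argument is in the spirit of Mailath and Postlewaite~\cite{MP} and Norman~\cite{Norman}.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n\ge 2$ bidders, and one unit of each of $m$ divisible items. A bundle is a vector in $\mathbb{R}^m_{\ge0}$, and $\one$ is the bundle containing everything. An allocation $x$ consists of bundles with $\sum_i x_i\le\one$. It is \emph{complete} if equality holds. We write $S-i$ for $S\setminus\{i\}$.

We call a valuation $v$ \emph{homogeneous} if it is continuous, nondecreasing, concave, and satisfies $v(\lambda x)=\lambda v(x)$ for all $\lambda\ge0$. Examples are the Leontief, Cobb--Douglas and CES valuations, and the \emph{additive} valuations $v_i(x)=\sum_j v_{ij}x_j$. All valuations, true or reported, are scaled so that $v(\one)=1$.

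A mechanism maps the reported valuations to an allocation. We use three properties.
\begin{itemize}
\item It is \emph{truthful} if, whatever the others report, a bidder maximizes her value by reporting her true valuation.
\item It is \emph{proportional} if a bidder who does so always receives value at least $v_i(\one/n)=1/n$.
\item It is \emph{anonymous} if the value that a truthful bidder receives depends only on her valuation and on the multiset of the other reports.
\end{itemize}

For $S\subseteq N$, let $P(S)$ be the maximum of $\prod_{i\in S}v_i(x_i)$ over all allocations of the items among $S$, with $P(\emptyset)=1$. A maximizer is a \emph{PF allocation} for $S$. The values $u_i(S)>0$ that it gives the bidders are unique, and $u_i=u_i(N)$ is the \emph{PF value} of Bidder $i$. The first order condition for the maximum says that every allocation $x$ satisfies
\begin{equation}\label{eq:pf}
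\sum_{i\in S}\frac{v_i(x_i)}{u_i(S)}~\le~|S|.
\end{equation}
The \emph{approximation factor} of a mechanism is the infimum of $v_i(x_i)/u_i$ over all instances and bidders. The \emph{Nash welfare} of an allocation is the geometric mean of the bidders' values.

For additive valuations, a PF allocation for $S$ is a market equilibrium with unit budgets~\cite{EG}. That is, there are \emph{PF prices} $p_j$, summing to $|S|$, at which each bidder spends her whole budget on items that maximize $v_{ij}/p_j$. Every item with a positive price is sold out, and $u_i(S)=\max_j v_{ij}/p_j$, the maximum being over the items that $i$ values. This equilibrium can be computed in polynomial time~\cite{DPSV}.

When run on a set $S$, the PA mechanism computes a PF allocation for $S$ and gives Bidder $i$ the fraction
\[
f_i=\frac{\prod_{k\in S-i}u_k(S)}{P(S-i)}
\]
of her bundle. We need two known facts, whose short proofs are repeated in Appendix~\ref{app:proofs}.

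\begin{lemma}[\cite{CGG13}]\label{lem:PA}
For homogeneous valuations, PA is truthful and anonymous. If $|S|=s$, then $1\ge f_i\ge(1-1/s)^{s-1}\ge1/e$, where $0^0=1$.
\end{lemma}

\begin{lemma}[see, e.g., \cite{SS}]\label{lem:monotone}
For additive valuations, let $p$ and $p'$ be the PF prices for $N$ and for $N-s$. Then $p_j-1\le p'_j\le p_j$ for every item $j$, and $u_k(N-s)\ge u_k$ for every $k\ne s$.
\end{lemma}

\section{Proportionality Without Complementarities}\label{sec:additive}

Valuations are additive in this section, except in Subsection~\ref{sec:subadditive}.

\subsection{The Residual Claimant Mechanism}

Let $A$ be a truthful mechanism for $n-1$ bidders. If $A$ is not anonymous, we replace it by its average over all orderings of the bidders. This makes it anonymous, and preserves truthfulness and every lower bound on the bidders' values that does not depend on the ordering. Let $A_i(S)$ be the bundle of Bidder $i$ when $A$ is run on the reports of $S$, and let
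\[
R(S)=\one-\sum_{i\in S}A_i(S)
\]
be the part that $A$ discards.

The \emph{Residual Claimant} mechanism $\RC(A)$ has $n$ rounds, each using a $1/n$ share of every item. In round $s$, it runs $A$ on $N-s$ and gives the discarded part to Bidder $s$. Altogether, Bidder $k$ receives
\begin{equation}\label{eq:rc}
x_k~=~\frac1n\Big(\sum_{s\ne k}A_k(N-s)+R(N-k)\Big).
\end{equation}
The allocation is complete, because it is complete in every round.\footnote{Completeness does not imply Pareto efficiency: the residual claimant may receive items that she does not want.}

\begin{lemma}\label{lem:rc-truth}
$\RC(A)$ is truthful.
\end{lemma}
\begin{proof}
The bundle $R(N-k)$ does not depend on the report of Bidder $k$. Her value for each of the other terms in~\eqref{eq:rc} is maximized by reporting truthfully.
\end{proof}

In her own round, a bidder may lose everything that she cares about. The next lemma shows that she is always compensated: whatever Bidder $s$ takes from her in round $k$, she recovers in round $s$.

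\begin{lemma}\label{lem:rc-prop}
For all $k\ne s$,
\begin{equation}\label{eq:swap}
v_k\big(A_k(N-s)\big)~\ge~v_k\big(A_s(N-k)\big).
\end{equation}
Consequently, $\RC(A)$ is proportional.
\end{lemma}
\begin{proof}
Consider the run of $A$ on $N-k$, and imagine that the true valuation of Bidder $s$ is $v_k$. By reporting $v_s$ she obtains the right hand side of~\eqref{eq:swap}. By reporting $v_k$ she obtains the left hand side, because $A$ is anonymous and the other reports are those of $N\setminus\{k,s\}$ in both runs. So~\eqref{eq:swap} follows from the truthfulness of $A$. Substituting it in~\eqref{eq:rc} gives
\begin{equation}\label{eq:sum}
n\,v_k(x_k)~\ge~\sum_{s\ne k}v_k\big(A_s(N-k)\big)+v_k\big(R(N-k)\big)~\ge~v_k(\one)~=~1,
\end{equation}
since the bundles in the middle expression add up to $\one$.
\end{proof}

\subsection{Approximating the PF Allocation}

\begin{theorem}\label{thm:reduction}
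If some truthful mechanism for $n-1$ additive bidders has approximation factor $\rho$, then some truthful, proportional and complete mechanism for $n$ additive bidders has approximation factor at least $(1-1/n)\rho$.
\end{theorem}
\begin{proof}
Let $A$ be the given mechanism, made anonymous. By Lemmas~\ref{lem:rc-truth} and~\ref{lem:rc-prop}, it only remains to bound the factor of $\RC(A)$. In each of the $n-1$ rounds $s\ne k$, Lemma~\ref{lem:monotone} gives $v_k(A_k(N-s))\ge\rho\,u_k(N-s)\ge\rho\,u_k$. Now apply~\eqref{eq:rc}.
\end{proof}

\begin{theorem}\label{thm:main}
For additive valuations, $\RC(\mathrm{PA})$ is a deterministic polynomial time mechanism that is truthful, proportional and complete. Its approximation factor is at least
\[
\gamma_n=\Big(1-\frac1n\Big)\Big(1-\frac1{n-1}\Big)^{n-2}~\ge~\max\Big\{\frac13,~\frac{1-1/n}{e}\Big\}.
\]
Moreover, no bidder values the bundle of another at more than twice her own.
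\end{theorem}
\begin{proof}
The mechanism computes $O(n^2)$ market equilibria. The three properties and the factor $\gamma_n\ge(1-1/n)/e$ follow from Lemma~\ref{lem:PA} and the proof of Theorem~\ref{thm:reduction}. For $n\ge11$ we have $(1-1/n)/e>1/3$. Direct evaluation gives $\gamma_2=1/2$, $\gamma_3=\gamma_4=1/3$, and $\gamma_n>0.337$ for $5\le n\le10$.

For the last claim we use the fact that PA is envy-free for additive valuations~\cite{CGG13}. Fix $l\ne k$. In each round $s\notin\{k,l\}$, this gives $v_k(A_l(N-s))\le v_k(A_k(N-s))$. Inequality~\eqref{eq:swap} gives $v_k(A_l(N-k))\le v_k(A_k(N-l))$. Finally, $v_k(R(N-l))\le1$. Hence $v_k(x_l)\le v_k(x_k)+1/n\le2v_k(x_k)$.
\end{proof}

Theorem~\ref{thm:reduction} identifies the asymptotic cost of proportionality without our having to know the optimal factor. Let $\rho_n$ be the supremum of the approximation factors of truthful mechanisms for $n$ additive bidders and any number of items. Let $\bar\rho_n$ be the same supremum over truthful, proportional and complete mechanisms.

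\begin{corollary}\label{cor:limit}
The sequences $\rho_n$ and $\bar\rho_n$ converge to the same limit.
\end{corollary}
\begin{proof}
A mechanism for $n$ bidders yields one for $n-1$ bidders: add a dummy bidder who only wants a new item that nobody else values. This changes no PF value, so $\rho_n\le\rho_{n-1}$, and $\rho_n$ converges. By Theorem~\ref{thm:reduction}, $(1-1/n)\rho_{n-1}\le\bar\rho_n\le\rho_n$.
\end{proof}

We can also start from SDM, which is truthful and gives every bidder at least a $\min_j p_j/\lceil p_j\rceil$ fraction of her PF value, where $p$ denotes the PF prices~\cite{CGG12,CGG13}. This covers markets with many bidders per item, such as the voucher privatization that motivated~\cite{CGG12}.

\begin{corollary}\label{cor:sdm}
There is a truthful, proportional and complete mechanism that gives every bidder at least a $1-2/\pi$ fraction of her PF value whenever the smallest PF price $\pi$ exceeds $2$.
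\end{corollary}
\begin{proof}
Use $\RC(\mathrm{SDM})$. By Lemma~\ref{lem:monotone}, the PF prices in every round are at least $\pi-1$, so SDM attains a fraction of at least $1-1/\pi$ in that round. As in Theorem~\ref{thm:reduction}, every bidder receives at least a $(1-1/n)(1-1/\pi)$ fraction of her PF value. Since $\pi\le n$, this is at least $1-2/\pi$.
\end{proof}

\subsection{Subadditive Valuations}\label{sec:subadditive}

If lotteries are allowed, all that the argument needs is the absence of complementarities. Suppose that the items are indivisible, and that each $v_i$ is a monotone set function with $v_i(\emptyset)=0$ and $v_i(X\cup Y)\le v_i(X)+v_i(Y)$, scaled so that the set of all items has value $1$. An allocation is now a lottery and all values are expected values. Proportionality asks for an expected value of at least $1/n$.

The set of attainable value vectors is convex, so~\eqref{eq:pf} holds. PA now lets Bidder $i$ keep her bundle with probability $f_i$, and the proof of Lemma~\ref{lem:PA} is unchanged. The mechanism $\RC(\mathrm{PA})$ performs one round, chosen uniformly at random.

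\begin{theorem}\label{thm:subadditive}
For subadditive valuations, $\RC(\mathrm{PA})$ is truthful in expectation, proportional and complete, and its approximation factor is at least $(1-1/n)/8$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:rc-truth} and~\ref{lem:rc-prop} hold in expectation, with subadditivity giving the second inequality in~\eqref{eq:sum}. We need a substitute for Lemma~\ref{lem:monotone}. Fix $s$, and let $r_k=u_k/u_k(N-s)$ for $k\ne s$. Applying~\eqref{eq:pf} to $N-s$ and to $N$, each time with the PF allocation of the other set, gives $\sum_{k\ne s}r_k\le n-1$ and $\sum_{k\ne s}1/r_k\le n$. So
\[
\sum_{k\ne s}\big(r_k+1/r_k-2\big)~\le~1.
\]
All terms are nonnegative, hence $r_k\le(3+\sqrt5)/2<8/e$. In each round $s\ne k$, Bidder $k$ therefore receives at least $u_k(N-s)/e\ge u_k/8$.
\end{proof}

\section{Proportionality With Complementarities}\label{sec:homogeneous}

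For general homogeneous valuations, a bundle that has been cut into pieces can lose all of its value, and~\eqref{eq:sum} fails. We first give a different mechanism, and then show that its guarantee is optimal up to a constant.

\subsection{The Two Offers Mechanism}

The mechanism makes two offers to every bidder and gives her the better one. The first offer is never worse than the equal share, and it sets aside a reserve of every item. The reserve is large whenever many bidders have much to gain from trade. The second offer is a scaled down PA bundle, which is paid for out of the reserve. The difficulty is to choose its scale without using the bidder's own report, while ensuring that the reserve suffices whatever anybody reports.

For a set $S$ of $s$ bidders, and for $T\subseteq N$, define
\[
Q(S)=\Big(\frac{s}{2e}\Big)^{s}P(S)\qquad\text{and}\qquad Q^*(T)=\max_{S\subseteq T}Q(S),
\]
with $Q(\emptyset)=1$. To interpret $Q(S)$, suppose that the members of $S$ pool their equal shares, which make up $s/n$ of every item, and divide the pool in a proportionally fair way. Then $Q(S)$ is the product of the factors by which their values change, each discounted by $2e$.

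\medskip\noindent
Given the reports, the \emph{Two Offers} (TO) mechanism proceeds as follows.
\begin{enumerate}
\item
Choose a set $S^*$ maximizing $Q$, let $s=|S^*|$, and let $x^*$ be a PF allocation for $S^*$. The \emph{first offer} to a bidder outside $S^*$ is $\one/n$. The first offer to $i\in S^*$ is $g_ix^*_i$, where
\[
g_i~=~\frac1n\Big(\frac{s}{2e}\Big)^{s}\;\frac{\prod_{k\in S^*-i}v_k(x^*_k)}{Q^*(N-i)}.
\]
\item
Let $h_i$ be the largest $h\in\{1,\dots,n\}$ such that some allocation gives value at least $4e/h$ to each of $h-1$ bidders other than $i$. (The choice $h=1$ always qualifies.) The \emph{second offer} to Bidder $i$ is $\frac{h_i}{4n}\,y_i$, where $y$ is the output of PA on $N$.
\item
Give each bidder the offer with the higher reported value, choosing the first in case of a tie.
\end{enumerate}

\paragraph{Truthfulness.}
The first offer behaves like PA with the option of staying out.

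\begin{lemma}\label{lem:to-truth}
The TO mechanism is truthful and proportional.
\end{lemma}
\begin{proof}
Fix the other reports, and compute $Q$ and $Q^*$ using the true valuation of Bidder $i$. If she reports truthfully, her first offer is worth
\begin{equation}\label{eq:first}
\frac1n\cdot\frac{Q^*(N)}{Q^*(N-i)}~\ge~\frac1n .
\end{equation}
For $i\in S^*$ this follows from the definition of $g_i$. For $i\notin S^*$ it holds because $Q^*(N)=Q^*(N-i)$. This proves proportionality.

Suppose that a false report leads to a set $S'$ and an allocation $x'$. If $i\notin S'$, her first offer is worth $1/n$. If $i\in S'$, it is worth
\[
\frac1n\Big(\frac{|S'|}{2e}\Big)^{|S'|}\;\frac{\prod_{k\in S'}v_k(x'_k)}{Q^*(N-i)}~\le~\frac1n\cdot\frac{Q(S')}{Q^*(N-i)}.
\]
Neither exceeds the left hand side of~\eqref{eq:first}. So the truth maximizes the value of her first offer. It also maximizes the value of her second offer, because PA is truthful and $h_i$ does not depend on her report. Finally, the truth selects the better of the two.
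\end{proof}

\paragraph{Feasibility.}
We show that the first offers leave a reserve proportional to $|S^*|$, and that $S^*$ is large whenever some $h_i$ is large.

\begin{lemma}\label{lem:reserve}
The first offers add up to at most $\big(1-\frac{s}{2n}\big)\one$.
\end{lemma}
\begin{proof}
This is clear if $s=0$. A single bidder has $Q(\{i\})=1/(2e)<Q(\emptyset)$, so we may assume that $s\ge2$. For $i\in S^*$,
\[
\prod_{k\in S^*-i}v_k(x^*_k)\le P(S^*-i)
\qquad\text{and}\qquad
Q^*(N-i)\ge\Big(\frac{s-1}{2e}\Big)^{s-1}P(S^*-i).
\]
Therefore
\[
g_i~\le~\frac1n\cdot\frac{s}{2e}\Big(\frac{s}{s-1}\Big)^{s-1}~\le~\frac{s}{2n}.
\]
Since $\sum_{i\in S^*}x^*_i\le\one$, the offers to $S^*$ use at most $s/(2n)$ of each item. The other offers use $(n-s)/n$.
\end{proof}

\begin{lemma}\label{lem:large}
For every bidder $i$, we have $|S^*-i|\ge h_i/2-1$.
\end{lemma}
\begin{proof}
Let $S$ and $T$ be disjoint nonempty sets of sizes $a$ and $b$. Giving an $a/(a+b)$ share of every item to $S$ and the rest to $T$ shows that
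\[
P(S\cup T)~\ge~\Big(\frac a{a+b}\Big)^{a}P(S)\cdot\Big(\frac b{a+b}\Big)^{b}P(T).
\]
This says that $Q(S\cup T)\ge Q(S)Q(T)$, which is also true if one of the sets is empty. As $S^*$ maximizes $Q$, every set $T$ disjoint from $S^*$ has $Q(T)\le1$.

Let $h=h_i$, and consider the $h-1$ bidders in its definition. Let $T$ consist of those who are outside $S^*$, and let $b=|T|$. If $b>0$, then
\[
1~\ge~Q(T)~\ge~\Big(\frac b{2e}\Big)^{b}\Big(\frac{4e}h\Big)^{b}~=~\Big(\frac{2b}h\Big)^{b}.
\]
So $b\le h/2$, and at least $h/2-1$ of the $h-1$ bidders belong to $S^*-i$.
\end{proof}

\begin{lemma}\label{lem:feasible}
The TO mechanism always outputs a feasible allocation.
\end{lemma}
\begin{proof}
If nobody takes the second offer, this follows from Lemma~\ref{lem:reserve}. Otherwise, let $i$ have the largest $h_i$ among those who take it. Since $\sum_k y_k\le\one$, the accepted second offers use at most $h_i/(4n)$ of each item.

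If $i\in S^*$, Lemma~\ref{lem:large} gives $s\ge h_i/2$, so the reserve $s/(2n)$ is at least $h_i/(4n)$. If $i\notin S^*$, then $s\ge h_i/2-1$, and Bidder $i$ also gives up her first offer $\one/n$. The available share of each item is then at least $s/(2n)+1/n\ge h_i/(4n)$.
\end{proof}

\begin{theorem}\label{thm:two}
For homogeneous valuations, the TO mechanism is deterministic, truthful and proportional. If the bidders are numbered so that $u_1\ge\dots\ge u_n$, its output satisfies
\[
v_h(x_h)~\ge~\frac{h}{4en}\,u_h\qquad\text{for all }h.
\]
In particular, for every $h$, fewer than $h$ bidders receive less than an $h/(4en)$ fraction of their PF value, and the Nash welfare is at least $1/(4e^2)$ times the optimum.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:to-truth} and~\ref{lem:feasible}, only the bounds remain. Consider Bidder $i=h$. If $u_i\le4e/h$, her first offer is worth at least $1/n\ge hu_i/(4en)$. Otherwise, the PF allocation gives each of Bidders $1,\dots,h-1$ more than $4e/h$, so $h_i\ge h$. By Lemma~\ref{lem:PA}, her second offer is then worth at least $\frac h{4n}\cdot\frac{u_i}e$.

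Multiplying the $n$ bounds shows that the Nash welfare is at least $(n!)^{1/n}/(4en)\ge1/(4e^2)$ times that of the PF allocation.
\end{proof}

\subsection{A Matching Impossibility Result}

One might hope for a constant fraction for every bidder, as in Theorem~\ref{thm:main}. This is impossible, and so is any improvement of the order $h/n$.

\begin{theorem}\label{thm:lower}
Let $1\le h\le n$. For every truthful and proportional mechanism for $n$ bidders with homogeneous valuations and $n$ items, there is an instance in which $h$ bidders each receive at most a $250h/n$ fraction of their PF value. The same holds for randomized mechanisms that are truthful and proportional in expectation.
\end{theorem}

In the instances below, most bidders derive value from complete sets of items, and each also has a weak taste for one item of her own. They all gain if they break up enough complete sets and hand every item to the bidder who likes it. But a set that any one of them keeps intact is lost to all the others. Breaking up the sets is thus a public good, and truthfulness lets each of them ride free.

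\begin{proof}
For a bundle $z$, Bidder $i$ has the homogeneous valuation
\[
v_i(z)=(1-\theta_i)\min_j z_j+\theta_i z_i ,\qquad 0<\theta_i\le1 .
\]
If $h\ge n/250$, take every $\theta_i=1$. All PF values are then $1$, and the claim is trivial. So assume that $h<n/250$.

The first $h$ bidders, the \emph{specialists}, have $\theta_i=1$. The other $q=n-h$ bidders are \emph{generalists}. Put $\theta=3/(4n)$. Each generalist is independently \emph{low} ($\theta_i=\theta$) or \emph{high} ($\theta_i=2\theta$), with probability $1/2$ each. Let $H$ be the number of high generalists.

Given an allocation $x$ and a generalist $i$, let $d_i=\min_j x_{ij}$ and $c_i=x_{ii}-d_i$, so that her value is $d_i+\theta_ic_i$. Let $t=1-\sum_i d_i\in[0,1]$, where the sum is over the generalists. Their complete sets use $1-t$ of every item. Hence $c_i\le t$ for every generalist, and every specialist has value at most $t$. For a randomized mechanism, we replace $d_i$, $c_i$ and $t$ by their expectations over its random choices, which preserves these relations.

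\medskip\noindent\emph{The mechanism keeps $t$ small.}
Fix a generalist $i$ and the types of the others. Let $(d,c)$ and $(d',c')$ describe her bundle when she reports low and high, respectively. Proportionality for the low type and truthfulness for the high type give
\[
d+\theta c\ge1/n\qquad\text{and}\qquad d'+2\theta c'\ge d+2\theta c .
\]
Together they imply $(d+d')/2\ge1/n-\theta c'$. Let $I_i$ be the indicator that $i$ is high. Averaging over the other types, and using $c_i\le t$, we get
\[
\E[d_i]~\ge~\frac1n-2\theta\,\E[c_iI_i]~\ge~\frac1n-2\theta\,\E[tI_i].
\]
Let $\tau=\E[t]$. Summing over the generalists gives $\tau\le h/n+\frac3{2n}\E[tH]$. Now $H$ has mean $q/2$ and variance $q/4$, and $t^2\le t$. By the Cauchy--Schwarz inequality,
\[
\E[tH]~=~\frac q2\,\tau+\E\Big[t\Big(H-\frac q2\Big)\Big]~\le~\frac n2\,\tau+\frac12\sqrt{\tau n}.
\]
Therefore
\[
\tau~\le~\frac hn+\frac34\tau+\frac34\sqrt{\frac\tau n}~\le~\frac hn+\frac78\tau+\frac9{8n},
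\]
so $\tau\le(8h+9)/n\le17h/n$. The event $H\ge q/2$ has probability at least $1/2$. Hence there is an instance with $H\ge q/2$ in which $t\le34h/n$. We fix this instance.

\medskip\noindent\emph{The PF allocation makes $t$ large.}
Let $d^*_i$ and $t^*$ be the corresponding quantities for a PF allocation. It is feasible to give every bidder $t^*$ of her own item, and to give each generalist $d^*_i\one$ in addition. This leaves nobody worse off, so by Pareto optimality it yields exactly the PF values. Thus each specialist has PF value $t^*$, and each generalist has $u_i=d^*_i+\theta_it^*$. With sums over the generalists,
\[
\sum_i u_i~\le~1-t^*+\frac32t^*~=~1+\frac{t^*}2 .
\]
Applying~\eqref{eq:pf} to the allocation in which every bidder receives all of her own item gives $\sum_i\theta_i/u_i\le n$. At least half of the generalists are high, so the Cauchy--Schwarz inequality yields
\[
n\Big(1+\frac{t^*}2\Big)~\ge~\Big(\sum_i\sqrt{\theta_i}\Big)^2~\ge~q^2\cdot\frac3{4n}\cdot\Big(\frac{1+\sqrt2}2\Big)^2~>~1.08\,n,
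\]
where the last step uses $q>0.996\,n$. So $t^*>0.16$, and each of the $h$ specialists receives at most a $34h/(0.16\,n)<250h/n$ fraction of her PF value.
\end{proof}

Taking $h=1$, the best approximation factor of a truthful and proportional mechanism for homogeneous valuations is $\Theta(1/n)$, the order attained by the equal split. Without proportionality it is at least $1/e$ by Lemma~\ref{lem:PA}, and without complementarities it is at least $1/3$ by Theorem~\ref{thm:main}.

\appendix
\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:PA}]
A truthful bidder $i$ receives value $f_iu_i(S)=P(S)/P(S-i)$, so PA is anonymous. If a false report leads to the PF allocation $x'$, her true value is $\prod_{k\in S}v_k(x'_k)/P(S-i)$, which is no larger. So PA is truthful.

By the definition of $P(S-i)$, we have $f_i\le1$, with equality if $s=1$. For $s\ge2$, apply~\eqref{eq:pf} to a PF allocation for $S-i$. This gives $\sum_{k\in S-i}u_k(S-i)/u_k(S)\le s$. By the inequality of arithmetic and geometric means,
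\[
\frac1{f_i}~=~\prod_{k\in S-i}\frac{u_k(S-i)}{u_k(S)}~\le~\Big(\frac s{s-1}\Big)^{s-1}~\le~e. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Suppose that $G=\{j: p'_j>p_j\}$ is nonempty. Let $B$ be the set of bidders who spend money on $G$ in the equilibrium for $N-s$. Then $\sum_{j\in G}p'_j\le|B|$. Suppose that $k\in B$ buys $j\in G$ in that equilibrium, and let $j'\notin G$ be an item that she values. Then
\[
\frac{v_{kj'}}{p_{j'}}~\le~\frac{v_{kj'}}{p'_{j'}}~\le~\frac{v_{kj}}{p'_j}~<~\frac{v_{kj}}{p_j}.
\]
So at prices $p$, every bidder in $B$ spends her whole budget on $G$. This gives $\sum_{j\in G}p_j\ge|B|\ge\sum_{j\in G}p'_j$, a contradiction. Hence $p'\le p$, and so $u_k(N-s)\ge u_k$. Finally, the nonnegative differences $p_j-p'_j$ add up to $1$, so each of them is at most $1$.
\end{proof}

\end{document}
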